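# The index identities of ADE adjoint SQCD: proofs for $A_k$ and odd $D_{k+2}$, counterexamples for even $D_{k+2}$ and $E_7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dualities of Kutasov–Schwimmer ($A_k$), Brodie ($D_{k+2}$) and Kutasov–Lin ($E_7$) predict transformations between elliptic hypergeometric integrals of different dimensions. For all ranks and at least two flavours, we prove the $A_k$ transformation for every $k$ and the $D_{k+2}$ transformation for odd $k$. We prove that the $D_{k+2}$ transformation is false for every even $k$, and that the $E_7$ transformation is false.

## 1. Results

Fix $0<p,q<1$. Put $h=pq$, $\mathbb N=\{0,1,\dots\}$, $\theta_p(z)=(z;p)_\infty(p/z;p)_\infty$, and
$$\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.$$
We use the standard identities
$$\Gamma(qz)=\theta_p(z)\Gamma(z),\qquad \Gamma(z)\Gamma(h/z)=1,\qquad \frac1{\Gamma(z)\Gamma(1/z)}=\theta_p(z)\theta_q(1/z).\tag{1}$$

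Multisets are written as formal sums in the group ring $\mathbb Z[\mathbb C^*]$. A bar inverts every element. Each theory has a list $\mathcal X$ of adjoint weights and a multiset $P$ of $\alpha$ meson weights.

| type | $\mathcal X$ | $P$ | $\alpha$ | $\omega$ | $\lambda$ |
|---|---|---|---|---|---|
| $A_k$, $k\ge1$ | $x=h^{1/(k+1)}$ | $\sum_{i=0}^{k-1}x^i$ | $k$ | $x^{k-1}$ | $x^2$ |
| $D_{k+2}$, $k\ge2$ | $x=h^{1/(k+1)},\ y=x^{k/2}$ | $(1+y+y^2)\sum_{i=0}^{k-1}x^i$ | $3k$ | $x^{2k-1}$ | $x$ |
| $E_7$ | $x=\xi^2,\ y=\xi^3$, where $\xi=h^{1/9}$ | see below | $30$ | $\xi^{21}$ | $\xi$ |

For $E_7$, $P$ contains $\xi^j$ once for $j=0,2,3,4,6,15,17,18,19,21$, and twice for $j=5,7,8,\dots,14,16$. For even $k$ we also consider a type $D'_{k+2}$, in which $y$ is the negative square root of $x^k$.

Put $\Delta=1-h-\sum_{v\in\mathcal X}(v-h/v)\in\mathbb Z[\mathbb C^*]$. In all cases
$$\Delta P=1-h\omega,\qquad \bar P=\omega^{-1}P,\qquad \lambda=h\prod_{v\in\mathcal X}\frac{v^2}h,\qquad \lambda^\alpha=h\omega.\tag{2}$$

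Let $s,t\in(\mathbb C^*)^f$, where $f$ is the number of flavours. Put $\kappa=(p;p)_\infty(q;q)_\infty\prod_v\Gamma(v)$ and
$$F(z)=\kappa^N\prod_{i\ne j}\frac{\prod_{v\in\mathcal X}\Gamma(vz_i/z_j)}{\Gamma(z_i/z_j)}\prod_{i=1}^N\prod_{a=1}^f\Gamma(s_a/z_i)\Gamma(t_az_i).$$
For $m\in\mathbb Z$ let $F_m=(z_1\cdots z_N)^mF$ and
$$U_m=U^N_m(s,t)=\frac1{N!}\int_{\mathcal C^N}F_m\prod_i\frac{dz_i}{2\pi \mathrm i z_i}.$$
Here $\mathcal C=-\mathcal C$ is a smooth radial graph around $0$, with all $s_a$ inside and all $1/t_b$ outside. Such a contour exists whenever no $(s_at_b)^2$ lies in $[1,\infty)$. Linear interpolation of radii shows that its choice is immaterial, so $U_m$ is holomorphic on that domain.

The $SU(N)$ index, with baryon fugacity $B$, is
$$I(B)=I^N(s,t;B)=\kappa^{-1}\sum_{m\in\mathbb Z}U_mB^{-m}.$$
For $|s_a|,|t_a|<1=|B|$, this is $1/(\kappa N!)$ times the mean of $F$ over $|z_i|=1$, $\prod z_i=B$. Elsewhere it is defined by meromorphic continuation (Proposition 3).

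Let $\tilde N=\alpha f-N$, with $N,\tilde N\ge1$. Call $(s,t)$ *balanced* if $\prod_as_at_a=h^f\lambda^{-N}$. Put
$$\tilde s_a=\frac1{\omega s_a},\qquad \tilde t_a=\frac h{t_a},\qquad \Pi=\prod_a\prod_{c\in P}cs_a,\qquad M=\prod_{a,b}\prod_{c\in P}\Gamma(cs_at_b).$$
By (2), $(\tilde s,\tilde t)$ is then balanced for $\tilde N$. The dual, or magnetic, quantities are
$$\tilde U_m=M\,\Pi^m\,U^{\tilde N}_m(\tilde s,\tilde t),\qquad \tilde I(B)=M\,I^{\tilde N}(\tilde s,\tilde t;B/\Pi).$$
Up to rescaling the integration variables, the identities predicted by the dualities [KS, B, KL1] are $I=\tilde I$; see [DO, SV, KL2].

**Theorem 1.** Let the type be $A_k$, or $D_{k+2}$ with $k$ odd, or $D'_{k+2}$ with $k$ even. Let $f\ge2$, and let $(s,t)$ be balanced with all $s_at_b\notin\mathbb R$. Then $U_m=\tilde U_m$ for all $m\in\mathbb Z$. Consequently $I=\tilde I$ as meromorphic functions.

**Theorem 2.** Let $f\ge3$ and $\log p/\log q\notin\mathbb Q$. Suppose that either

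- the type is $D_{k+2}$ with $k$ even, and $\min(N,\tilde N)>3k/2$; or
- the type is $E_7$, and $\min(N,\tilde N)\ge4f+10$.

Then, for general balanced $(s,t)$, the function $I(B)-\tilde I(B)$ has a pole. In particular $I\ne\tilde I$.

"General" means outside a set of measure zero. We exclude $f=1$, where balancing fixes $s_1t_1$ at a value that can be singular.

### Previous results

The case $A_1$ is Rains's transformation [R]. Dolan and Osborn [DO] checked $A_k$ in the limit $N,f\to\infty$. Kutasov and Lin [KL2] did the same for $D_{k+2}$, of both parities, and for $E_7$.

The strongest finite-rank results I know for $A_k$ with $k>1$ are those of Huang, Ren and Wang [HRW]. They prove the case $f=2$, $N=k+1$, and they reduce the identity on the locus $p=q^k$ to Rains's theorem. Analogues have been derived in two dimensions [GL], in three dimensions [BCPS, HK], and for symplectic groups [BCPS].

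For two adjoints I know of no earlier proof or counterexample. Intriligator and Nardoni [IN] gave physical evidence against the even $D$ and $E_7$ dualities.

### Method

The starting idea is that of Mukhin and Varchenko [MV]. At resonant weights, their elliptic hypergeometric solutions truncate to *admissible* indices. The residues of the remaining integrals are smaller integrals of the same kind, with *reflected* weights.

Here the superpotential supplies the resonance. We show that only admissible strings of poles contribute (§3), and that taking complements in a full string reflects the parameters to the magnetic ones (§4). Polar parts at resonances are then governed by smaller terms, which gives an induction (§5). For even $D$ and for $E_7$, an extra string survives (§6).

The factorized expansion in §3 is of the kind known in physics as vortex factorization [P, HKP]. The induction resembles Givental's uniqueness argument [G]. No theorem from these papers is used.

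## 2. Residue expansions

Let $\Lambda\subset\mathbb R^*$ be the group, and $\mathcal S$ the monoid, generated by $p$, $q$ and $\mathcal X$. Put $\mathcal W=\bigcup_as_a\mathcal S$. Assume that all $s_at_b\notin\mathbb R$, and that $s_a/s_b\notin\Lambda$ for $a\neq b$.

A *configuration* is a tuple $z$ of points of $\bigcup_a s_a\Lambda$. Points of $s_a\Lambda$ have *flavour* $a$. Call $z_i$ a *parent* of $z_j$ if $z_j\in vz_ip^{\mathbb N}q^{\mathbb N}$ for some $v\in\mathcal X$.

Use local coordinates $z_ie^{u_i}$. Near $u=0$, $F_m$ is a holomorphic unit times integer powers of the forms $u_i$ and $u_i-u_j$. Only parent–child pairs give poles $u_i=u_j$.

Let $\operatorname{Res}_z$ be the integral of $F_m\prod du_i/2\pi\mathrm i$ over small circles, each parent having a smaller radius than its children. The allowed radii form a convex set, so this is well defined. It equals the iterated residue in any order in which parents come first.

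A set of points closed under taking parents can be integrated first. Shrinking its circles gives the following test.

**Degree test.** If the factors involving only the variables of such a set have total pole order less than its size, then $\operatorname{Res}_z=0$.

In particular, if $\operatorname{Res}_z\ne0$, every point has a parent or lies in some $s_ap^{\mathbb N}q^{\mathbb N}$. Hence all points lie in $\mathcal W$, and the sum
$$R_m(B)=\frac1{N!}\sum_{z_1\cdots z_N=B}\operatorname{Res}_z$$
is finite. It equals $B^m$ times a polynomial in $m$.

Write $\|w\|$ for one plus the word length of $w\in\Lambda$.

**Proposition 3.**

(a) The series $\sum_{m\ge0}U_mB^{-m}$ continues meromorphically to $B\in\mathbb C^*$. Its principal part at $B_0$ is that of $\sum_{m\ge0}R_m(B_0)B^{-m}$.

(b) Suppose that $\log p/\log q$ is an algebraic irrational, that $(s,t)$ is balanced, and that for some $c_0>0$
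$$|1-ws_a/s_b|\ge c_0\|w\|^{-3}\qquad(w\in\Lambda,\ a\ne b).\tag{3}$$
Then $U_m=\frac1{N!}\sum_z\operatorname{Res}_z$ for every $m\in\mathbb Z$. Convergence is absolute, and uniform on compact parameter sets with a common $c_0$.

*Proof.* (a) Shrink all contours simultaneously to $\rho\,\mathcal C$. In a thin band around $\rho\,\mathcal C$, the factors coupling two moving variables are holomorphic. So when a pole is crossed, the residue theorem applies to each variable separately. A variable frozen at $w$ creates poles inside the contour only in $w\mathcal S$.

If $\rho\,\mathcal C$ avoids $\mathcal W$, and $\mathcal W_\rho$ is the part of $\mathcal W$ outside it, we obtain
$$U_m=\sum_{r=0}^N\frac1{r!(N-r)!}\sum_{z\in\mathcal W_\rho^r}\int_{(\rho\mathcal C)^{N-r}}\operatorname{Res}_z .\tag{4}$$
Here residues are taken in $r$ variables. As $m\to+\infty$, the terms with $r<N$ are $O((K\rho)^m)$, with $K$ independent of $\rho$. This proves (a).

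(b) Let $L$ be large. By Liouville's inequality and (3), the points of $\mathcal W$ of modulus at least $e^{-2L}$ are $L^{-O(1)}$-separated in logarithmic distance. We can therefore choose $\rho\asymp e^{-L}$ and the residue circles so that every numerator gamma function stays at logarithmic distance $L^{-O(1)}$ from its poles.

Write $p=e^{-a}$ and $q=e^{-b}$. For such an argument $w$, with $\ell=-\log|w|=O(L)$,
$$\log|\Gamma(w)|\le\frac{(\ell-(a+b)/2)^3}{6ab}+O(L\log L).$$
To see this, replace each $\log|1-\zeta|$ in the product by $\log^+|\zeta|$. The error is bounded above by $O(L\log L)$, because only $O(L)$ factors have $|\zeta|$ near $1$. The midpoint rule evaluates the resulting double sum with error $O(L)$.

Similarly,
$$\log|\theta_p(w)\theta_q(1/w)|\le \frac{(a+b)\ell^2}{2ab}+O(L).$$
Put $\ell_i=-\log|z_i|$. Adding these bounds, and using (2) and balancing, gives
$$\log|F_m|\le\frac{|\log\lambda|}{2ab}\Big(\sum_{i<j}(\ell_i-\ell_j)^2-N\sum_i\ell_i^2\Big)+O(L\log L).$$
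The bracket equals $-(\sum\ell_i)^2$, and all $\ell_i$ are bounded below. So any term with $\max\ell_i=L+O(1)$ is $O(e^{-cL^2})$ for some $c>0$. There are only polynomially many such terms. Hence the terms of (4) with $r<N$ tend to zero, and the full residues are absolutely summable. ∎

Part (a) needs no balancing, and its estimates are locally uniform when the ratios $s_a/s_b$ are non-real. The substitution $z\mapsto1/z$ treats the sum over $m<0$. Thus $I$ continues meromorphically along the rays $(rs,rt)$, $r>0$, whenever all $s_at_b$ and all $s_a/s_b,\ t_a/t_b$ with $a\neq b$ are non-real. This continuation is determined by the sequence $(U_m)$.

From now on $\log p/\log q\notin\mathbb Q$. For $A=\sum m_w\,w$, write $\Gamma[A]=\prod\Gamma(w)^{m_w}$. Let $[A]$, the *class vector* of $A$, be its image in $\mathbb Z[\mathbb C^*/p^{\mathbb Z}q^{\mathbb Z}]$.

Let $\mathcal K$ be the field of quotients of holomorphic functions of $\tau\in\mathbb C^*$ with growth $\exp O(1+\log^2|\tau|)$. Let $\mathcal M_{[A]}$ be the $\mathcal K$-span of the products of $\Gamma[\tau A]$ with polynomials in the functions $(\tau\partial_\tau)^n\log\Gamma(w\tau)$, for $n\ge1$ and $w\in\mathbb C^*$.

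**Lemma 4.** The sum of the spaces $\mathcal M_{[A]}$ over distinct class vectors is direct.

*Proof.* Let $\sigma$ be the shift $\tau\mapsto p\tau$. The field $\mathcal K$ contains the theta functions of both nomes, their derivatives, and all $\sigma$-invariant meromorphic functions. By (1), $\mathcal L_{[A]}=\mathcal K\,\Gamma[\tau A]$ is a $\sigma$-stable line, and $\sigma$ changes each logarithmic derivative by an element of $\mathcal K$.

Filtering by degree, we see that each element of $\mathcal M_{[A]}$ lies in a finite-dimensional difference module whose composition factors are all $\mathcal L_{[A]}$.

If $\mathcal L_{[A]}\cong\mathcal L_{[A']}$, then $\Gamma[\tau(A-A')]\in\mathcal K$. By Jensen's formula, a nonzero element of $\mathcal K$ has $O(L)$ zeros and poles in $|\log|\tau||\le L$. If $[A]\ne[A']$, this gamma product has at least $cL^2$ of them. So the lines are pairwise non-isomorphic, and the Jordan–Hölder theorem gives the result. ∎

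We apply the lemma after replacing $(t_1,t_2)$ by $(\tau t_1,t_2/\tau)$. Put $S=\sum s_a$ and $T=\sum t_a$.

The residue at a configuration with multiset $Z$ lies in $\mathcal M_{[t_1Z-h\bar Z/t_2]}$. So does $M$ times a magnetic residue at $Y$, if we put $Z=PS-\bar Y$. If no $t_1t_2s_as_b$ lies in $\Lambda$, this subscript determines $[Z]$. That condition holds for general balanced parameters with at least three flavours. In that case **terms with different $[Z]$ cannot cancel**.

## 3. Only admissible configurations contribute

In §§3–5 the type is as in Theorem 1, and $(s,t)$ is balanced.

Put $x_i=x^i$ and $y_i=x^iy$. In type $A$, $P=\{x_0,\dots,x_{k-1}\}$. In the other types $y\notin x^{\mathbb Z}$, and $P=\{x_0,\dots,x_{2k-1},y_0,\dots,y_{k-1}\}$. In both cases $P$ has no repeated element. Order it by the relations $c<vc$ for $v\in\mathcal X$. An *ideal* is a downward closed subset.

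A configuration is *admissible* if its points of each flavour $a$ are
$$s_a\,c\,q^{\mathbf d(c)}p^{\mathbf e(c)}\qquad(c\in J_a),$$
where $J_a$ is an ideal and $\mathbf d,\mathbf e:J_a\to\mathbb N$ are order-preserving.

Let $\Xi$ be the group generated by $\mathcal X$. A *class* is a coset of $h^{\mathbb Z}$ in $\Xi$. Elements of $P$ in the same class are comparable. Hence the class vector of an admissible configuration determines the ideals $J_a$, and the configuration determines $\mathbf d$ and $\mathbf e$.

For integer vectors $\mathbf d,\mathbf e$ with coordinate sums $|\mathbf d|,|\mathbf e|$, we have
$$F(p^{\mathbf e}q^{\mathbf d}z)\,F(z)=\lambda^{|\mathbf d||\mathbf e|}\,F(p^{\mathbf e}z)\,F(q^{\mathbf d}z).\tag{5}$$
Indeed, (1) gives
$$\frac{\Gamma(p^eq^dw)\Gamma(w)}{\Gamma(p^ew)\Gamma(q^dw)}=\big(-wp^{(e-1)/2}q^{(d-1)/2}\big)^{-de}.\tag{6}$$
So the flavour factors contribute $\lambda^{N\sum d_ie_i}$, and each pair $i<j$ contributes $\lambda^{-(d_i-d_j)(e_i-e_j)}$.

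Write $w\preceq w'$ if $w'/w\in h^{\mathbb N}$, and let $\mathbf 1(\cdot)$ be the indicator of a statement. For an ideal $J$, an order-preserving $\mathbf d:J\to\mathbb N$ and $w\in\Xi$, put
$$\psi_{\mathbf d}(w)=\mathbf 1(1\preceq w)+\sum_{c\in J}\sum_{v\in\mathcal X}\Big(\mathbf 1(vch^{\mathbf d(c)}\preceq w)-\mathbf 1(v^{-1}ch^{\mathbf d(c)+1}\preceq w)\Big)-\sum_{c\in J}\mathbf 1(w=ch^{\mathbf d(c)}).$$

Extend $\mathbf d$ by $\infty$ on $P\setminus J$. For $c\in P$ define:

- $\mathbf d_-(c)$, the maximum of $\mathbf d$ on the elements $c/v\in P$, or $0$ if there are none;
- $\mathbf d_+(c)$, the minimum of $\mathbf d$ on the elements $vc\in P$, or $\infty$ if there are none;
- the *window* of $c$, which is $\{ch^j: j\in\mathbb N,\ \mathbf d_-(c)\le j\le\mathbf d_+(c)\}$.

**Lemma 5.** The windows are disjoint, and each $\preceq$-indicator above is constant on each window. Moreover $\psi_{\mathbf d}(w)\le1$. Equality holds exactly when $w$ lies in the window of some $c$ and $w\ne ch^{\mathbf d(c)}$.

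*Proof.* Let $w$ run through one class in increasing $\preceq$-order. For each $w$, list:

- the $c\in P$ with $vc=w$, marked $+$;
- then $w$ itself, underlined, if $w\in P$;
- then the $c\in P$ with $c=vw$, marked $-$.

A $+$ entry causes a jump of $+1$ at $wh^{\mathbf d(c)}$. A $-$ entry causes a jump of $-1$ at $wh^{\mathbf d(c)+1}$.

With $0\le i<k$, the lists in type $A$ are
$$+\{x_{i-1}\},\ \underline{x_i},\ -\{x_{i+1}\};\qquad\qquad -\{x_0\},\ +\{x_{k-1}\}.$$
In the other types they are
$$\begin{aligned}
&+\{x_{i-1}\},\ \underline{x_i},\ -\{x_{i+1},y_i\},\ +\{x_{i+k},y_{i+1}\},\ \underline{x_{i+k+1}},\ -\{x_{i+k+2}\};\\
&-\{x_0\},\ +\{x_{k-1},y_0\},\ \underline{x_k},\ -\{x_{k+1}\};\\
&-\{x_{i-1}\},\ +\{x_i,y_{i-1}\},\ \underline{y_i},\ -\{x_{i+k},y_{i+1}\},\ +\{x_{i+k+1}\};\\
&-\{x_{k-1},y_0\},\ +\{x_k,y_{k-1}\}.
\end{aligned}$$
The entry $+\{x_{-1}\}$ stands for the term $\mathbf 1(1\preceq w)$ and has $\mathbf d=0$. All other symbols not in $P$ are omitted.

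In each list, every entry is $\le$ every entry of each later group. So the jumps occur in the order of the groups. The running sum is at most $1$, and it equals $1$ exactly on the windows. The last sum in $\psi_{\mathbf d}$ removes the point $ch^{\mathbf d(c)}$ from the window of $c$. ∎

**Proposition 6.** The sum $R_m(B)$ is unchanged when restricted to admissible configurations. For these, the residue is an iterated residue at simple poles.

*Proof.* For $\zeta\in\Lambda$, let $\zeta'$ and $\zeta''$ be the unique elements of $\Xi$ in $\zeta p^{\mathbb Z}$ and $\zeta q^{\mathbb Z}$. Thus $(cq^dp^e)'=ch^d$ and $(cq^dp^e)''=ch^e$. Any two elements of one class arise from a unique $\zeta$.

Write $z_i=s_{a_i}\zeta_i$, and group the configurations by the data $(a_i,\zeta_i'')_i$. In each group, renumber so that $|\zeta_1''|\ge|\zeta_2''|\ge\cdots$. Then parents come first.

We show by induction on $r$ that we may keep only the configurations whose first $r$ points are admissible, and that their first $r$ residues are at simple poles.

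Assume this for $r$. Let $z_{r+1}=s_a\zeta$, and let $J,\mathbf d,\mathbf e$ describe the earlier points of flavour $a$. The pole order of $\Gamma$ at $p^{-i}q^{-j}$ is $\mathbf 1(i\ge0)+\mathbf 1(j\ge0)-1$. With (1), this shows that the pole order in $u_{r+1}$ is
$$\psi_{\mathbf d}(\zeta')+\psi_{\mathbf e}(\zeta'')-\psi_\infty,\qquad\text{where }\ \psi_\infty=\lim_{n\to\infty}\psi_{\mathbf e}(h^n\zeta'').$$

Because of the numbering, all negative jumps of $\psi_{\mathbf e}$ in this class have occurred by $\zeta''$. Hence $\psi_{\mathbf e}(\zeta'')\le\psi_\infty$. By Lemma 5 the pole is at most simple. It is present exactly when $\psi_{\mathbf d}(\zeta')=1$ and $\psi_{\mathbf e}(\zeta'')=\psi_\infty$. In that case $\zeta'$ lies in the window of a unique $c\in P$.

*Case $c\notin J$.* The window is nonempty and unbounded, so $J\cup\{c\}$ is an ideal and $\psi_\infty=1$. The two conditions say that $\zeta=cq^dp^e$ with $d\ge\mathbf d_-(c)$ and $e\ge\mathbf e_-(c)$. These are exactly the admissible extensions.

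*Case $c\in J$.* Let $z_i$ be the earlier point belonging to $c$. Exchange $\zeta_i'$ and $\zeta_{r+1}'$, keeping all other data. By Lemma 5, this is a fixed-point-free involution on the configurations in this case. It preserves the group and the product $B$.

It also preserves the exponents of all $u_j$ and $u_j-u_l$ with $j,l\le r+1$. So the ratio of the two local integrands is a unit in these variables, the remaining variables being generic.

We evaluate this ratio on $u_i=u_{r+1}$. Apply (5) at a base point $w$ with $w_i=w_{r+1}$. The ratio becomes $F(q^{\sigma\mathbf d}w)/F(q^{\mathbf d}w)$, where $\sigma$ transposes $i$ and $r+1$, and $d_i\ne d_{r+1}$.

By symmetry, $F(q^{\sigma\mathbf d}w)=F(q^{\mathbf d}\sigma w)$. By (1), $F(q^{\mathbf d}w)$ has a simple zero along $w_i=w_{r+1}$. So the ratio is $-1$ there. Since the first $r+1$ poles are simple, the two residues cancel.

Finally, in our numbering every initial segment of an admissible configuration is admissible, so none of these has been discarded. ∎

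To evaluate the surviving residues, define
$$\Gamma^*(w)=\lim_{u\to0}u\,\Gamma(we^{-u})\ \text{ at a pole},\qquad \Gamma^*(w)=\lim_{u\to0}\Gamma(we^{u})/u\ \text{ at a zero},$$
and $\Gamma^*=\Gamma$ elsewhere. Then $\Gamma^*(w)\Gamma^*(h/w)=1$ for all $w$, and $1/\Gamma^*(1)=(p;p)_\infty(q;q)_\infty$. For any $Z\in\mathbb Z[\mathbb C^*]$ put
$$\Phi(Z)=\Gamma^*\Big[S\bar Z+TZ+\Big(\sum_{v\in\mathcal X}v-1\Big)Z\bar Z\Big].$$

The lists in Lemma 5 show that two points of an admissible configuration joined by a singular gamma factor belong to comparable elements of $P$. That gamma function has a pole if the later point is in the denominator of its argument, and a zero if it is in the numerator.

This has two consequences. First, the residue equals $\Phi(Z)B^m$. Second, the pattern of zeros and poles does not depend on $\mathbf d,\mathbf e$. So $F(p^{\mathbf e}q^{\mathbf d}z)/F(z)$ is regular at the configuration with $\mathbf d=\mathbf e=0$, and its value there is the ratio of the two values of $\Phi$.

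For a tuple of ideals $\mathbf J$ with sizes $\mathbf n=(n_a)$ summing to $N$, put
$$Z_{\mathbf J}=\sum_as_aJ_a,\qquad \pi_{\mathbf J}=\prod_a\prod_{c\in J_a}c,\qquad V^{\mathbf J}_d=\sum_{|\mathbf d|=d}\frac{F(q^{\mathbf d}z)}{F(z)}\bigg|_{z=Z_{\mathbf J}}.$$
The sum is over the $\mathbf d\ge 0$ that are order-preserving on each $J_a$. Define $W_e^{\mathbf J}$ in the same way, with $p$ in place of $q$. Under the hypotheses of Proposition 3(b), formula (5) gives
$$U_m=\sum_{\mathbf J}\sum_{d,e\ge0}\lambda^{de}\,\Phi(Z_{\mathbf J})\,V_d^{\mathbf J}W_e^{\mathbf J}\,\big(s^{\mathbf n}\pi_{\mathbf J}q^dp^e\big)^m.\tag{7}$$
Each $V_d^{\mathbf J}$ is a finite sum of quotients of products of $\theta_p$. It is holomorphic in $t$, and has poles only where some $s_a/s_b\in\Lambda$ with $a\ne b$.

## 4. Reflection

Let $\tilde\Phi$ be $\Phi$ with the magnetic parameters $\tilde S=\bar S/\omega$ and $\tilde T=h\bar T$.

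**Lemma 7.** For every $Y\in\mathbb Z[\mathbb C^*]$, we have $\Phi(PS-\bar Y)=M\,\tilde\Phi(Y)$.

*Proof.* Since $\Gamma^*(w)\Gamma^*(h/w)=1$ and $\Gamma(\pm\sqrt h)=1$, the value $\Gamma^*[A]$ depends only on $A-h\bar A$. For $\Phi(Z)$ this element is
$$S\bar Z-h\bar SZ+TZ-h\bar T\bar Z-\Delta Z\bar Z.$$
Substitute $Z=PS-\bar Y$ and use (2). The coefficient of $S\bar S$ is $\bar P-hP-\Delta P\bar P=0$. What remains is
$$\big(\tilde S\bar Y-h\bar{\tilde S}Y+\tilde TY-h\bar{\tilde T}\bar Y-\Delta Y\bar Y\big)+\big(PST-h\overline{PST}\big).$$
The two brackets correspond to $\tilde\Phi(Y)$ and $M$. ∎

The map $c\mapsto\omega/c$ reverses the order of $P$. So $\tilde J_a=\{\omega/c:c\in P\setminus J_a\}$ defines a bijection between tuples of ideals of total sizes $N$ and $\tilde N$.

For $Y=\sum\tilde s_a\tilde J_a$ we have $PS-\bar Y=Z_{\mathbf J}$. Also, $\Pi$ times the product of the points of $Y$ is $s^{\mathbf n}\pi_{\mathbf J}$. Let $\tilde V_d^{\mathbf J},\tilde W_e^{\mathbf J}$ be the magnetic sums attached to $\tilde{\mathbf J}$. Then (7) and Lemma 7 give
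$$U_m-\tilde U_m=\sum_{\mathbf J,d,e}\lambda^{de}\,\Phi(Z_{\mathbf J})\big(V_d^{\mathbf J}W_e^{\mathbf J}-\tilde V_d^{\mathbf J}\tilde W_e^{\mathbf J}\big)\big(s^{\mathbf n}\pi_{\mathbf J}q^dp^e\big)^m.\tag{8}$$

## 5. Proof of Theorem 1

By continuity we may assume that $\log p/\log q$ is an algebraic irrational. Condition (3) holds when the ratios $s_a/s_b$ are non-real, and such parameters are dense. So it suffices to prove $V_d^{\mathbf J}=\tilde V_d^{\mathbf J}$ and $W_e^{\mathbf J}=\tilde W_e^{\mathbf J}$ as meromorphic functions of the balanced parameters. In degree $0$ both sides equal $1$.

Fix $N$, and suppose that one of these equalities fails for some $f\ge2$. Give a failure the *weight* $\pi_{\mathbf J}q^d$ or $\pi_{\mathbf J}p^e$, respectively. Weights lie in $\mathcal S$, so among all failures, for all $f$, there is one whose weight $\beta$ has largest modulus. By symmetry assume $\beta=\pi_{\mathbf J}q^d$, with $d\ge1$. Put $\delta^{\mathbf J}=V_d^{\mathbf J}-\tilde V_d^{\mathbf J}\not\equiv0$.

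**Step 1: add an empty flavour.** Add a flavour $0$ with $J_0=\emptyset$, so that $\tilde J_0=P$. We claim that on $s_0t_0=h$ the new sums $V_d$ and $\tilde V_d$ reduce to the old ones.

On this locus $\tilde s_0\tilde t_0\omega=1$. A magnetic term with $\mathbf d\ne0$ on $\tilde J_0$ has $\mathbf d(\omega)>0$ there, because $\omega$ is the greatest element of $P$. So it contains the factor $\theta_p(\tilde t_0\tilde s_0\omega)=0$.

By Lemma 7, every other term on either side is a ratio $\Phi(Z)/\Phi(Z_{\mathbf J})$ with $Z$ independent of $s_0$. Flavour $0$ enters $\Phi(Z)$ only through $\Gamma[s_0\bar Z+t_0Z]$, which equals $1$. This proves the claim.

We may therefore assume that the flavours are $0,1,\dots,f$, and that $J_0=\emptyset$. Replace $(s_0,t_0)$ by $(rs_0,t_0/r)$.

**Step 2: quasi-periodicity.** By (6), the substitution $(s_a,t_a)\mapsto(ps_a,t_a/p)$ at fixed $z$ multiplies $F(q^{\mathbf d}z)/F(z)$ by $(s_at_a/h)^d$. By (5), the substitution $z_i\mapsto pz_i$ multiplies it by $\lambda^d$.

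So $r\mapsto pr$ multiplies $V_d^{\mathbf J}$ by $(s_0t_0/h)^d$, and $\tilde V_d^{\mathbf J}$ by $(\tilde s_0\tilde t_0\lambda^\alpha/h)^{-d}$. By (2) these factors agree. Hence
$$\delta^{\mathbf J}(pr)=(s_0t_0/h)^d\,\delta^{\mathbf J}(r).\tag{9}$$

**Step 3: poles cancel at a resonance.** Fix $a\ge1$ and $c\in\Lambda$ with $p\le|c|<1$. Take a general balanced point of the divisor $s_0=cs_a$. Write the right side of (8) as $\sum_\gamma C_\gamma(r)B_\gamma(r)^m$.

*Claim.* For each $B_*$, the sum of the $C_\gamma$ with $B_\gamma(1)=B_*$ is holomorphic at $r=1$.

The left side of (8) is holomorphic near $r=1$. Since $\Lambda$ has rank two, the Borel–Cantelli lemma gives arbitrarily small circles $|r-1|=\eta$ on which (3) holds uniformly. On such a circle,
$$G:=\sum_{m\ge0}(U_m-\tilde U_m)B^{-m-1}=\sum_\gamma \frac{C_\gamma}{B-B_\gamma}.$$

Let $Q=\prod(1-B_\gamma/B)$, taken over the finitely many $\gamma$ with $|B_\gamma(1)|>|B_*|/3$. The coefficient of $B^{-m}$ in $QG$ is holomorphic in $r$, and is $O((|B_*|/2)^m)$ on the circle. By the maximum principle the same bound holds inside it.

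So $QG$ is holomorphic for $|r-1|<\eta$ and $|B|>|B_*|/2$. Integrating $G$ over a small circle around $B_*$ proves the claim.

**Step 4: $\delta^{\mathbf J}$ has no pole on this divisor.** Take $B_*=s^{\mathbf n}\beta$. Suppose a term $(\mathbf J',d',e')$ has $B_\gamma(1)=B_*$. Then $\mathbf n'$ is obtained from $\mathbf n$ by moving some number $j\ge0$ of units from flavour $a$ to flavour $0$, and
$$\pi_{\mathbf J'}q^{d'}p^{e'}=\beta c^{-j}.$$

If $j>0$, or if $d',e'>0$, then both $\pi_{\mathbf J'}q^{d'}$ and $\pi_{\mathbf J'}p^{e'}$ have modulus greater than $|\beta|$. Such a term vanishes, by the choice of $\beta$.

If $j=0$, then $d'-e'=d$, because $\Lambda=\Xi\times q^{\mathbb Z}$. So the remaining terms have $d'=d$ and $e'=0$.

Thus a sum $\sum_{\mathbf J'}\Phi(Z_{\mathbf J'})\delta^{\mathbf J'}$, which includes $\mathbf J$ and has all $J'_0=\emptyset$, is holomorphic at $r=1$. Its terms have distinct class vectors. Applying Lemma 4 to the Laurent coefficients at $r=1$ shows that $\Phi(Z_{\mathbf J})\delta^{\mathbf J}$ is itself holomorphic there.

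The only factors of $\Phi(Z_{\mathbf J})$ that could vanish at $r=1$ are $\Gamma(rc/w)$ with $w\in J_a$. A zero would force $|c|\le h<p$, contrary to the choice of $c$. So $\delta^{\mathbf J}$ has no pole on $s_0=cs_a$.

**Step 5: conclusion.** Every element of $\Lambda$ can be moved into $p\le|c|<1$ by a power of $p$. By (9) and Step 4, $\delta^{\mathbf J}(r)$ is holomorphic on $\mathbb C^*$ for general values of the other parameters. For such values $(s_0t_0/h)^d\notin p^{\mathbb Z}$, so (9) forces every Laurent coefficient in $r$ to vanish. This contradicts $\delta^{\mathbf J}\not\equiv0$. ∎

## 6. Proof of Theorem 2

In type $D_{k+2}$ put $k=2l$, $\xi=x$ and $H=2l+1$, so that $y=\xi^l$. In type $E_7$ put $H=9$. In both cases $h=\xi^H$.

We first study the points of one flavour, and suppress the factor $s_a$. Each element of $\mathcal S$ is uniquely $\xi^jq^dp^e$ with $d,e\ge0$, where $j\in\{0,\dots,2l\}$ in type $D$ and $j\in\{0,2,3,\dots,8,10\}$ in type $E_7$. Call $j$ its class.

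### 6.1. A bound on multiplicities

Define numbers $\mu_j$ as follows.

- Type $D$: $\mu_j=1$ for $j<l$, and $\mu_j=2$ for $l\le j<2l$.
- Type $E_7$: $\mu_j=1$ for $j=0,2,3,4,6$, and $\mu_j=2$ for $j=5,7$.

**Lemma 8.** If $\operatorname{Res}_z\neq0$, then at most $\mu_j$ points of class $j$ have $d=0$. The same holds for $e=0$.

*Proof.* The parents of such a point have $d=0$, and lie in the classes of $\xi^j/x$ and $\xi^j/y$. By (1), any two such points of one class give a zero $u-u'$.

First integrate the classes with $\mu_j=1$, in increasing order. Inductively, the first point of each class meets at most a simple pole, and a second point meets none. The only case with two possible parents is class $6$ of $E_7$. There the ancestor of class $0$ supplies a zero, because $y\xi^6=h$.

Next take the classes with $\mu_j=2$, in increasing order. All variables of one class have their poles among the same two points, counted with multiplicity. This is clear for class $l$ of $D$ and class $5$ of $E_7$. In the other classes there are at most two $x$-parents. The pole from a $y$-parent is cancelled by a zero from that parent's own parent, because $xy^2=h$ in type $D$ and $x^3y=h$ in type $E_7$.

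The residue of a function divisible by the Vandermonde product in three variables, with only two available poles, is zero. This is clear for distinct poles, and follows by continuity when they coincide. ∎

Call a multiset *tight* if each of its elements is either a class representative $\xi^j$, or $\xi^{j+H}$ where $\mu_j$ is defined and $\xi^j$ occurs exactly $\mu_j$ times. A *splitting* of it replaces some pairs $\{\xi^j,\xi^{j+H}\}$, possibly none, by $\{\xi^jp,\xi^jq\}$. Lemma 8 gives:

**Corollary 9.** Suppose that, in a configuration with nonzero residue, the points of one flavour have the class vector of a tight multiset $Z$. Then their product is that of $Z$ times an element of $p^{\mathbb N}q^{\mathbb N}$. If the two products are equal, these points form a splitting of $Z$.

### 6.2. The extra string

We list multisets by their exponents of $\xi$, and put $Z^*=P-\omega\bar Z$.

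In type $D$, for $0\le n\le3l+1$, let
$$Z_n=\{0,\dots,n-1\},\qquad\text{so that}\qquad Z_n^*=\{0,\dots,4l-1-n\}+\{l,\dots,3l-1\}.$$
Put $n_*=3l+1$.

In type $E_7$, for $4\le n\le14$, let $Z_n$ consist of the first $n$ terms of $0,2,3,\dots,13,15$. Let $Z_{17}$ be the part of $P$ with exponents at most $11$. Put $n_*=14$, so that
$$Z_{14}^*=\{0,2,3,4,5,5,7,7,8,9,10,11,12,13,14,16\}.$$

By inspection, all these $Z_n$ and $Z_n^*$ are tight.

For $Z=\sum\nu_j\xi^j$, define integers $g_j$ by the formal expansion
$$\sum_j g_j\xi^j=\frac{1-\Delta Z}{1-\xi^H},\qquad\text{and put}\qquad \epsilon(Z)=\sum_j\nu_jg_j.$$
The factor $\Gamma(s_a/z)$ and the points of smaller exponent give a point $\xi^j$ the net pole order $\nu_j+g_j$. Each pair of equal points gives a double zero. So $\epsilon(Z)$ is the total pole order minus the number of points. By the degree test, a parent-closed subset with $\epsilon<0$ makes the residue vanish.

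**Lemma 10.** A configuration has residue zero if its points of some flavour form a nontrivial splitting of some $Z_n$, or any splitting of $Z^*_{n_*}$.

*Proof.* Suppose the residue is nonzero.

*Type $D$.* Only pairs with $j<l$ can split. In the cases to be considered, each of $\xi^l,\dots,\xi^{2l-1}$ occurs once. The exponents below $l$ that occur form an interval $\{0,\dots,i-1\}$, since otherwise some point has no parent.

If $i<l$, the set $\{0,\dots,i-1\}\cup\{l,\dots,l+i\}$ is parent-closed. On it $g_{l+i}=-1$ and all other $g_j$ vanish, so $\epsilon=-1$. Hence $i=l$.

For $Z_n$, this means that nothing has split. For $Z^*_{3l+1}$ it is impossible, because $\xi^{l-1}$ is absent.

*Type $E_7$.* Let $\nu_j$ be the multiplicity of $\xi^j$ after splitting. We must have $\nu_0=1$, or some point has no parent. This settles $Z_n$ for $n\le9$. For $Z_{17}$ we also need $\nu_2=1$, since $\xi^4$ needs a parent, and then nothing has split.

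In the remaining cases,
$$\nu_8=\nu_{10}=1,\qquad \nu_2,\nu_3,\nu_4,\nu_6\in\{0,1\},\qquad \nu_5,\nu_7\in\{1,2\}.$$
The points $\xi^j$ with $j\le8$ or $j=10$ form a parent-closed set. From $\Delta=1-\xi^2-\xi^3+\xi^6+\xi^7-\xi^9$, we find for this set
$$\epsilon=\nu_4(\nu_2-1)+\nu_6(\nu_3+\nu_4-1)+(\nu_5-1)(\nu_2+\nu_3-\nu_5)+\nu_7(\nu_5+\nu_4-\nu_7)-\nu_4-1.$$

If $\nu_5=1$, this equals
$$\nu_4(\nu_2-1)+\nu_6(\nu_3+\nu_4-1)+(\nu_7-1)(\nu_4-\nu_7)-1.$$
It is negative unless $\nu_2=\nu_3=\nu_4=\nu_6=1$. So $Z_n$ has not split, and $Z_{14}^*$, which has $\nu_6=0$, is excluded.

If $\nu_5=2$, we are in the case $Z_{14}^*$. The degree test for the exponents at most $5$ forces $\nu_2=\nu_3=1$. Then $\xi^9$ and $\xi^{11}$ are present, and adjoining them keeps the set parent-closed. They have $g_9=\nu_7-2$ and $g_{11}=-\nu_4$. The enlarged set has
$$\epsilon=\nu_7(3+\nu_4-\nu_7)-2\nu_4-3<0,$$
a contradiction. ∎

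**Lemma 11.** The residue at $\sum_as_aZ_{n_a}$ is $B^m$ times a nonzero polynomial in $m$.

*Proof.* Locally, $F_m$ is $B^me^{m\sum u_i}$ times a unit independent of $m$, times one homogeneous rational function for each flavour. Put $\epsilon_a=\epsilon(Z_{n_a})$; we shall see that it is $0$ or $1$.

The coefficient of $m^{\sum\epsilon_a}$ is a nonzero constant times a product over flavours. The factor for flavour $a$ is the integral of its rational function against $(\sum u_i)^{\epsilon_a}$. We compute this integral from the last variable to the first, by residues at infinity.

For the $E_7$ multiset $Z_{17}$, all relevant $g_j$ vanish. Up to sign, each exponent contributes $1$ if $\nu_j=1$ and $2$ if $\nu_j=2$.

In the other cases the points are distinct; index the variables by exponents. Put $j_0=l$ in type $D$ and $j_0=5$ in type $E_7$. For the exponents that occur, $g_{j_0}=1$, $g_{2j_0}=-1$, and all other $g_j$ vanish.

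Consider the factors whose last variable is $u_j$, and let $\sigma_j$ be the sum of their poles minus the sum of their zeros. Integration in $u_j$ acts as follows.

- If $g_j=0$, it sends $1\mapsto1$ and $u_j\mapsto\sigma_j$.
- If $g_j=-1$, it sends $1\mapsto\sigma_j$.
- If $g_j=1$, it extracts the coefficient of $u_j$ from a linear form.

Let $\gamma_j$ be the coefficient of $u_{j_0}$ that $u_j$ eventually produces. It is zero for $j<j_0$.

In type $D$, $\gamma_l=\dots=\gamma_{2l-1}=1$, and $\sigma_{2l}=u_{2l-1}+u_l-u_{l-1}-u_0$ produces $2$.

In type $E_7$, $(\gamma_5,\dots,\gamma_9)=(1,0,1,1,1)$, and $\sigma_{10}=u_8+u_7-u_4-u_3$ produces $2$.

So, up to sign, the integral is $1$ if $j_0$ does not occur, $\sum\gamma_j>0$ if $j_0$ occurs but $2j_0$ does not, and $2$ if both occur. ∎

### 6.3. Conclusion

The duality map is an involution, so we may assume $N\le\tilde N$. We choose a non-constant vector $\mathbf n$ of allowed sizes with $n_1=n_*$ and $\sum n_a=N$.

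In type $D$ this is possible because $3l+1\le N\le3lf$.

In type $E_7$, sums of $f-1$ elements of $\{4,\dots,14,17\}$ cover all integers from $4f-4$ to $17f-20$. This range contains $N-14$, since $4f+10\le N\le15f$ and $f\ge3$. If all $n_a$ equal $14$, replace $n_2,n_3$ by $11,17$.

Let $Z=\sum s_aZ_{n_a}$, and let $B_0$ be the product of its points. Consider the contributions to the two principal parts at $B_0$ with class vector $[Z]$.

On the original side, Corollary 9 and Lemma 10 leave only $Z$ itself. Its contribution is nonzero by Lemma 11.

On the magnetic side, a contributing configuration has the class vector and the product of $\sum\tilde s_aZ_{n_a}^*$. By Corollary 9, its points of flavour $1$ form a splitting of $Z_{n_*}^*$. By Lemma 10 its residue is zero.

By Lemma 4 and Proposition 3(a), the series $\sum_{m\ge0}(U_m-\tilde U_m)B^{-m}$ therefore has a pole at $B_0$.

By balancing, the poles of the sum over $m<0$ lie at monomials in $t$ times elements of $\Lambda$. Since $\mathbf n$ is non-constant, $B_0\in s^{\mathbf n}\Lambda$ is not such a point for general parameters. Hence $I-\tilde I$ has a pole at $B_0$. ∎

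**Remark.** The $E_7$ conjecture [KL2, (4.6)] is written without a baryon fugacity, that is, with $B=1$ and with $\prod s_a=\prod t_a$ fixed. It fails in that form too.

Take $f=11$, $N=118$ and $\mathbf n=(14,13,17,4,10,\dots,10)$. A pole $B\in s^{\mathbf n'}\Lambda$ can restrict to the divisor $B_0=1$ only if $\mathbf n'-\mathbf n$ is an integer multiple of the primitive vector
$$11\mathbf n-118\,(1,\dots,1)=(36,25,69,-74,-8,\dots,-8).$$
A nonzero multiple gives $\mathbf n'$ both a negative entry and an entry above $30$, so it occurs on neither side. The poles from $m<0$ depend nontrivially on $t$, because $11\nmid N$. So, by Lemma 4, the pole with class vector $[Z]$ survives on $B=1$.
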